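\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\begin{document}
\title{Nonlinearity of matrix groups via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note we give a short proof, by elementary linear algebra, of
the theorem of Kassabov and Sapir~\cite{KS} on the linearity of the
groups $\EL_k(R)$. Here $R$ is an associative ring with $1$, and
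$\EL_k(R)\le \GL_k(R)$ is generated by the matrices
$x_{ij}(r)=\Id+re_{ij}$ with $i\ne j$ and $r\in R$. We call a group
(respectively a ring, possibly without $1$) \emph{linear} over a field
$K$ if it embeds into $\GL_n(K)$ (respectively $\Mat_n(K)$) for
some $n$.

The proof in~\cite{KS} turns the Zariski closure of the image of
$x_{13}(R)$ into an algebraic ring. That ring is studied through its
fundamental group over $\C$, and through the dimensions of its
subvarieties over other fields. The passage back from rings to groups
uses the finiteness of $K_2$ of a finite ring. Rapinchuk~\cite[\S2]{R1}
replaced the topological step by the structure theory of commutative
algebraic groups (Jordan decomposition, rigidity of tori, unipotent
groups in characteristic $0$), on the way to much more precise
descriptions of representations~\cite{R1,R2}.

Our proof needs no algebraic geometry, topology or $K$-theory. It rests
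on one identity, which writes $x_{13}(rs)$ as a quotient of two
\emph{commuting conjugates} of $x_{13}(s)$. Taking eigenvalues in this
identity gives an ideal of finite index, and taking logarithms gives a
faithful representation of that ideal.

Several ingredients are borrowed. The identity is a form of the
commutator relation used in~\cite{KS}, and recovering a ring from that
relation goes back to Mal'cev~\cite{Mal}. Lemma~\ref{ideal} below is an
elementary counterpart of the fact that the unipotent elements of an
algebraic ring form an ideal of finite index~\cite[\S2]{R1}. Passing to
unipotent images of elementary matrices and to their logarithms is a
classical way to study representations of $\SL_k(\Z)$; compare
Steinberg~\cite{St}. Induction from a subgroup of finite index, and the
evaluation of a standard polynomial at the words $xy^i$, both appear
in~\cite{KS}.

Here is the statement to be proved.

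\begin{theorem}[Kassabov--Sapir]
\label{main}
(a) For an associative ring $R$ with $1$ and $k\ge 3$, the group
$\EL_k(R)$ is linear over $\C$ if and only if some two-sided ideal of
finite index in $R$ is linear over $\C$.

(b) For the free associative ring $\Z\la x,y\ra$, the group
$\EL_3(\Z\la x,y\ra)$ is not linear over any field.
\end{theorem}

We complete the proof after Remark~\ref{bounds}. Until then, fix
$k\ge3$, an algebraically closed field $K$ and a faithful
representation $\pi:\EL_k(R)\to\GL_n(K)$.

\begin{defi}
For $s\in R$ put $u(s)=\pi(x_{13}(s))$, so that $u$ is an injective
homomorphism from the additive group of $R$ to $\GL_n(K)$. Let
$$
J=\{s\in R\mid u(s)\text{ is unipotent}\}.
$$
\end{defi}

The elements $(a,b):=x_{13}(a)x_{23}(b)$, with $a,b\in R$, commute with
each other. Conjugation by $x_{12}(t)$ takes $(a,b)$ to $(a+tb,b)$, and
conjugation by $x_{21}(t)$ takes it to $(a,b+ta)$. So conjugation by
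$h_r=x_{12}(r-1)x_{21}(1)$ takes $(s,0)$ to $(rs,s)$. Put
$g_r=\pi(h_r)$. Applying $\pi$ to $(rs,0)=(rs,s)(0,s)^{-1}$, we get
\begin{equation}
\label{key}
u(rs)=\bigl(g_r\,u(s)\,g_r^{-1}\bigr)\bigl(g_0\,u(s)\,g_0^{-1}\bigr)^{-1}
\qquad\text{for all } r,s\in R,
\end{equation}
and the two factors on the right commute.

\begin{lem}
\label{ideal}
The set $J$ is a left ideal of finite index in $R$.
\end{lem}

\begin{proof}
Any set of commuting matrices over $K$ is upper triangular in a
suitable basis. Hence, by~\eqref{key}, every eigenvalue of $u(rs)$ is a
ratio of two eigenvalues of $u(s)$. Taking $s\in J$ gives
$RJ\subseteq J$. Taking $s=1$ shows that the eigenvalues of all the
matrices $u(r)$ lie in one set of at most $n^2$ elements.

Now choose a basis in which all the $u(r)$ are upper triangular. The
map sending $r$ to the diagonal of $u(r)$ is a group homomorphism
$R\to(K^*)^n$. Its kernel is $J$ and its image is finite.
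\end{proof}

Let $m=|R/J|$. Then $mR\subseteq J$, and in particular
$m=m\cdot 1\in J$.

\begin{lem}
\label{module}
If $K$ has characteristic $0$, then there are a finite dimensional
$K$-vector space $V$ and a ring homomorphism $\lambda:R\to\End_K(V)$
which is injective on $J$.
\end{lem}

\begin{proof}
For a unipotent matrix $a$ let $\log a=-\sum_{i\ge1}(\Id-a)^i/i$, a
finite sum. Recall that $\log$ commutes with conjugation, that it takes
products of commuting unipotent matrices to sums, and that
$\exp(\log a)=a$. Thus $L(s)=\log u(s)$ defines an injective additive
map $L:J\to\Mat_n(K)$, and~\eqref{key} becomes
$$
L(rs)=g_rL(s)g_r^{-1}-g_0L(s)g_0^{-1}
\qquad\text{for all } r\in R,\ s\in J.
$$
Therefore the $K$-linear map $X\mapsto g_rXg_r^{-1}-g_0Xg_0^{-1}$
preserves the $K$-span $V$ of $L(J)$. Its restriction $\lambda(r)$ to
$V$ satisfies
$$
\lambda(r)L(s)=L(rs).
$$
Since the vectors $L(s)$ span $V$, this formula shows that $\lambda$ is
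a ring homomorphism. If $r\in J$ and $\lambda(r)=0$, then
$mL(r)=L(rm)=\lambda(r)L(m)=0$, and so $r=0$.
\end{proof}

\begin{rem}
\label{bounds}
The proofs give the bounds $|R/J|\le n^{2n}$ and $\dim V\le n^2$, which
do not depend on $R$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Given a faithful representation of $\EL_k(R)$ over $\C$, let $I$ be
the kernel of the action of $R$ on the finite left module $R/J$. This
is a two-sided ideal of finite index. It is contained in $J$, because
it annihilates $1+J$. By Lemma~\ref{module} it is linear over $\C$.

Conversely, let $I$ be a two-sided ideal of finite index and let
$\phi:I\to\Mat_d(\C)$ be an injective ring homomorphism. The kernel $H$
of the reduction map $\EL_k(R)\to\GL_k(R/I)$ has finite index, and its
elements have the form $\Id+A$ with $A\in\Mat_k(I)$. Applying $\phi$ to
each entry, we obtain an injective map $\Id+A\mapsto\Id+\phi(A)$ from
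$H$ to $\Mat_{kd}(\C)$. It preserves the identity, and it preserves
products since $(\Id+A)(\Id+B)=\Id+(A+B+AB)$. So it is a faithful
representation of $H$. The induced representation of $\EL_k(R)$ is
faithful and finite dimensional.

(b) Let $R=\Z\la x,y\ra$, and assume that $\pi:\EL_3(R)\to\GL_n(K)$ is
faithful. We may take $K$ to be algebraically closed. By
Lemma~\ref{ideal}, the matrix $u(m)$ is unipotent.

If $K$ has characteristic $p>0$, then
$u(p^nm)-\Id=(u(m)-\Id)^{p^n}=0$. This contradicts the injectivity
of $u$.

If $K$ has characteristic $0$, take $\lambda$ from Lemma~\ref{module}
and an integer $l>\dim_K\End_K(V)$. The standard polynomial
$$
f(z_1,\dots,z_l)=\sum_{\sigma\in S_l}\mathrm{sgn}(\sigma)\,
z_{\sigma(1)}\cdots z_{\sigma(l)}
$$
is multilinear and alternating, so it vanishes on $\End_K(V)$. Hence
$\lambda$ kills the element $m\,f(xy,xy^2,\dots,xy^l)$ of $J$. This
element is nonzero, because the $l!$ words occurring in it are
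distinct. That contradicts the injectivity of $\lambda$ on $J$.
\end{proof}

The derivation of~\eqref{key} used only the defining relations of the
Steinberg group $\St_k(R)$. The faithfulness of $\pi$ was used only to
see that $u$ is injective, and $s\mapsto x_{13}(s)$ is also injective
in $\St_k(R)$, since this group maps onto $\EL_k(R)$. So the same
argument proves the companion result of~\cite{KS}.

\begin{theorem}
Let $k\ge 3$.

(a) Linearity of $\St_k(R)$ over $\C$ implies that some two-sided ideal
of finite index in $R$ is linear over $\C$.

(b) There is no field over which $\St_k(\Z\la x,y\ra)$ is linear.
\end{theorem}

\end{document}
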